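\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title{Incidences, determinants and the sharp threshold for volumes in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covert, Hart, Iosevich, Koh and Rudnev showed that for $d\ge4$ the $d\times d$ determinants with entries in $A\subset\F_q$ fill out $\F_q$ once $|A|>\sqrt q$. Subfields make this best possible, but they do not explain what happens in a prime field. We determine the least possible number of determinants up to a constant factor, in every dimension $d\ge32$. For any $A\subset\F_p$ there are at least $c_d\min\{|A|^d,p\}$ of them, which is the order of magnitude for an interval. The same bound holds in every field of characteristic $p$, and the bound $c_d|A|^d$ holds in characteristic zero. We also prove that the determinants fill out almost all of $\F_p$ as soon as $|A|/p^{1/d}\to\infty$.

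In every dimension $d\ge2$, we show that a spanning set which meets $D$ lines through the origin determines at least $c_d\min\{D,p\}$ volumes. This is sharp as well.
\end{abstract}

\tableofcontents

\section{Introduction}

According to the sum-product principle, a polynomial that mixes addition with multiplication should take many values on any subset of a field, unless a subfield gets in the way. In prime fields this was first established by Bourgain, Katz and Tao (\cite{BKT04}). The quantitative problem is to find, for a given form, how large $A\subset\F_q$ must be before the values of the form on $A$ occupy the field, or a positive proportion of it. Hart and Iosevich (\cite{HI08}) treated the dot product by means of incidences between points and hyperplanes. The determinant was taken up by Covert, Hart, Iosevich, Koh and Rudnev (\cite{CHIKR10}). For a subset $E$ of $\F^d$, where $\F$ is a field, put
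$$\vol(E)=\{\det(x^1,\dots,x^d):x^j\in E\}.$$
We write $A^d$ for the Cartesian power, so $\vol(A^d)$ is the set of $d\times d$ determinants with entries in $A$.

\begin{theorem}[\cite{CHIKR10}]\label{old}
If $A\subset\F_q$ and $|A|>\sqrt q$, then $|\vol(A^3)|>q/2$ and $\vol(A^4)=\F_q$.
\end{theorem}

When $q$ is a square, the subfield of order $\sqrt q$ shows that the hypothesis cannot be relaxed in any dimension. In $\F_p$ the natural obstruction is much smaller. If $A=\{1,\dots,N\}$, then every determinant is an integer of absolute value at most $d!N^d$, so
\begin{equation}\label{interval}
|\vol(A^d)|\le 2\,d!\,|A|^d+1 .
\end{equation}
The best conceivable threshold in a prime field is therefore $p^{1/d}$.

Vinh (\cite{V09}, \cite{V13}) obtained further results in general finite fields, both for product sets and for arbitrary sets. In prime fields, Koh, Pham, Shen and Vinh (\cite{KPSV19}) proved lower bounds for $|\vol(A^d)|$ by fixed powers of $|A|$, and Arutyunyan (\cite{A18}) obtained an exponent that increases slowly with $d$.

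We shall rely on one deep result, the recent extension of the Szemer\'edi--Trotter theorem to all fields by Lewko. Miao and Xie (\cite{MX26}) independently proved an estimate of the same order in prime fields. From now on $p$ is the characteristic of $\F$, with $p=\infty$ in characteristic zero.

\begin{theorem}[{\cite[Theorem 1]{L26}}]\label{ST}
The number of incidences between $m$ points and $n$ lines in $\F^2$ is at most
$$3(mn)^{2/3}+m+n+\frac{2mn}{p}.$$
\end{theorem}

The same bound holds for points and lines in a projective space of any dimension, as one sees by passing to an infinite extension field and projecting generically to an affine plane.

We write $X\lesssim Y$ for $X\le CY$, and $X=O(Y)$ for $|X|\le CY$. The constant $C$ may depend on $d$, and on the parameter $\tau$ where one is present, but not on the field or the sets. All sets of points are finite and non-empty, and logarithms are natural.

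\subsection{Focus of this paper}

Our aim is to prove that, for $d\ge32$, no set has fewer determinants than an interval, apart from a constant factor.

The difficulty comes from lines through the origin. The second moment estimates of \cite{HI08} and \cite{CHIKR10} deteriorate with the number of points of $E$ on such a line, and so does the direct application of Theorem \ref{ST}. If $A$ is a multiplicative subgroup, then every line through the origin that meets $A^d$ does so in $|A|$ points, and a full power of $|A|$ is lost.

We show that the same structure also produces a gain. Split the coordinates of $x\in A^d$ into two groups. If many dilates of $x$ lie in $A^d$, then the two groups can be dilated separately, and the ratio of the two dilations is a random slope to which Theorem \ref{ST} applies. This can be repeated inside each group. The gain made at one step is doubled at the next, and after a few steps it exceeds the original loss.

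\subsection{Sources of the ideas}

The closest precedent that we know is the work of Shkredov (\cite[Theorem 12]{S17}) on a multiplicative subgroup $\Gamma$, where each doubling of the number of summands saves a factor $|\Gamma|^{1/2}$, up to logarithms. Our task is to find a version of this effect for arbitrary sets, for dependent summands, and without logarithmic losses. Lemma \ref{beck} below is a form of Beck's theorem on spanned hyperplanes (\cite{B83}). The use of Beck's theorem for areas and volumes in finite fields goes back to Iosevich, Rudnev and Zhai (\cite{IRZ15}). Lemma \ref{fourier} is the second moment argument of \cite{HI08} and \cite{CHIKR10}.

\section{Statement of results}

\subsection{A geometric incidence estimate for product sets}

\begin{definition}
For $E\subset\F^d$, let $D(E)$ be the number of lines through the origin that contain a non-zero point of $E$. For $A\subset\F^*$, the {\it radial multiplicity} of $A^d$ is
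$$W=\frac{|A|^d}{D(A^d)}.$$
\end{definition}

Thus $1\le W\le|A|$. Our main tool limits the size of a set which is covered by few hyperplanes orthogonal to $x$, for each $x\in A^d$. The bound improves as $W$ grows.

\begin{theorem}\label{incidence}
Let $d\ge32$. There are constants $c_0,C_0>0$, depending only on $d$, with the following property. Let $A\subset\F^*$ have $N$ elements, and suppose that $W\ge C_0$. Let $\Theta\subset\F^d$ and $L\ge N^{d-1}$ satisfy
$$|\{\theta\cdot x:\theta\in\Theta\}|\le L\quad\text{for every }x\in A^d.$$
Assume either that $L\le c_0p$, or that $\F=\F_p$ and $L\le(1-\tau)p$ for some $\tau>0$. Then
$$|\Theta|\lesssim\left(\frac{L}{NW}\right)^d.$$
\end{theorem}

\subsection{Distribution of volumes}

The following is the main result of the paper.

\begin{theorem}\label{main}
Let $d\ge32$.

(i) For every field $\F$ and every $A\subset\F$,
$$|\vol(A^d)|\gtrsim\min\{|A|^d,p\}.$$

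(ii) For every $\tau>0$ there is $C=C(d,\tau)$ such that, if $A\subset\F_p$ and $|A|\ge Cp^{1/d}$, then
$$|\vol(A^d)|>(1-\tau)p.$$
\end{theorem}

\begin{remark}
By (\ref{interval}), both parts are sharp up to the values of the constants. In particular, for fixed $d\ge32$, all $N$-element subsets of $\F_p$ have $(1-o(1))p$ determinants when $N/p^{1/d}\to\infty$, while some have only $o(p)$ when $N/p^{1/d}\to0$.
\end{remark}

Our second result requires no product structure and holds in every dimension.

\begin{theorem}\label{general}
Let $d\ge2$, and let $E\subset\F^d$ span $\F^d$. Then
$$|\vol(E)|\gtrsim\min\{D(E),p\}.$$
\end{theorem}

\begin{remark}
To see that this is sharp, take the standard basis together with the vectors $e_1+je_2$ for $1\le j\le M<p$. Applied to $E\times\{1\}$, the theorem shows that a set $E$ which lies in no affine hyperplane determines $\gtrsim\min\{|E|,p\}$ volumes of simplices, where volume means the determinant of the edge vectors at a vertex. Over the reals this last statement is due to Dumitrescu and T\'oth (\cite{DT08}).
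\end{remark}

\begin{remark}
If $|A|\ge2$, then $A^d$ spans $\F^d$ and $D(A^d)\ge|A|^{d-1}$. Hence
$$|\vol(A^d)|\gtrsim\min\{|A|^{d-1},p\}\quad\text{for all }d\ge2.$$
We do not prove the sharp exponent for $d<32$. The case $d=2$ is the problem of estimating $|AA-AA|$, for which see \cite{Z26}. Nor do we prove that {\it every} element of $\F_p$ is a determinant at the threshold of Theorem \ref{main}.
\end{remark}

\section{Proof of the incidence estimate (Theorem \ref{incidence})}

We use two lemmas on projections, whose proofs are postponed to Section \ref{keysection}.

\begin{lemma}\label{projection}
Let $y\in\F^2$ and $\phi\in\F$ be independent random variables with finitely supported laws $\mu$ and $\omega$. Fix $0<\eps<1$ and $\beta_0,\omega_0>0$, and define the random variables
$$\alpha=\mu\{z:z_1+\phi z_2=y_1+\phi y_2\},\qquad\beta=\mu(y),$$
$$Q=\big(2+|\log(\beta/\beta_0)|\big)\big(2+|\log(\omega(\phi)/\omega_0)|\big).$$
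Then the probability that the three inequalities
\begin{equation}\label{bad}
\omega(\phi)\le\eps,\qquad\alpha\ge\frac1{\eps p},\qquad
\beta\le\frac{\eps^3}{Q^6}\min\left\{\alpha,\frac{\alpha^2}{\omega(\phi)}\right\}
\end{equation}
hold simultaneously is $O(\eps)$, with an absolute constant.
\end{lemma}

\begin{lemma}\label{fourier}
Let $Y\subset\F_p^k$. Suppose that each of $M$ non-zero, pairwise non-proportional linear forms takes at most $(1-\tau)p$ values on $Y$. Then $|Y|\le p^k/(\tau M)$.
\end{lemma}

Choose $\theta\in\Theta$ and $x\in A^d$ uniformly and independently. We shall list $O(1)$ events, each failing with probability $O(\eps)$, and then argue with a single outcome at which they all hold. The number $\eps>0$ is small and depends only on $d$. We take $c_0=\eps^2$ and $C_0=4/\eps$, and write $n=\log N$ and $\ell=\log L$.

\subsection{Information}

For random variables $X,Z$ with finite ranges, let $\iota(X\mid Z)$ be the random variable which equals $-\log\PP(X=X_0\mid Z=Z_0)$ when $(X,Z)=(X_0,Z_0)$. It is non-negative, and
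$$\iota(X,Y\mid Z)=\iota(X\mid Z)+\iota(Y\mid X,Z)$$
at every outcome. We need two standard facts.

\smallskip
(a) If $X$ takes at most $M$ values for each value of $Z$, then $\iota(X\mid Z)\le\log(M/\eps)$ with probability at least $1-\eps$.

(b) If $Z$ is a function of $Z'$, then $\iota(X\mid Z')\le\iota(X\mid Z)+\log(1/\eps)$ with probability at least $1-\eps$.
\smallskip

Both follow from Markov's inequality, because $e^{\iota(X\mid Z)}$ has mean at most $M$ in (a), and $e^{\iota(X\mid Z')-\iota(X\mid Z)}$ has mean at most $1$ in (b).

\subsection{Splitting the coordinates}

Write $d=16m+r$, with $m\ge2$ and $0\le r\le15$, and put $[j]=\{1,\dots,j\}$. We form a binary tree whose nodes are intervals of integers, whose root is $[d]$ and whose leaves are the singletons. Its $d-1$ internal nodes are of three kinds.
\begin{enumerate}
\item For $16m<j\le d$, the node $[j]$ splits into $[j-1]$ and $\{j\}$.
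\item For $2\le j\le m$, the node $[16j]$ splits into $[16j-16]$ and $[16j]\setminus[16j-16]$.
\item Each of the resulting $m$ intervals of length $16$ is halved repeatedly, down to singletons. For $0\le k\le4$, let $\mathcal L_k$ be the resulting partition of $[16m]$ into intervals of length $2^k$. The nodes of the third kind are the members of $\mathcal L_1,\dots,\mathcal L_4$.
\end{enumerate}
The children of an internal node $I$ are denoted by $I'$ and $I''$.

For a node $I$, let $x_I=(x_i)_{i\in I}$ and define
$$u_I=\sum_{i\in I}\theta_ix_i,\qquad w_I=\log|\{\lambda\in\F^*:\lambda x_I\in A^I\}|.$$
Then $0\le w_I\le n$, with $w_I=n$ at the leaves, and $w_I\le w_J$ whenever $J\subset I$. Put
$$w=w_{[d]},\qquad K=2+\max_{I\in\mathcal L_1}w_I,\qquad f_I=w_{I'}+w_{I''}-w_I .$$
Let $c_I\in\{0,1,2\}$ be the number of children of $I$ that are leaves. Every internal node contains a member of $\mathcal L_1$, so it has $w_I\le K$. Therefore
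\begin{equation}\label{fbounds}
w\le\max\{w_{I'},w_{I''}\}\le f_I\le2n,\qquad|f_I-c_In|\le2K .
\end{equation}
The mean of $e^{-w}$ is $D(A^d)/N^d=1/W$. Hence, with probability at least $3/4$,
\begin{equation}\label{wlarge}
e^{-w}\le4/W\le\eps .
\end{equation}

\subsection{Deficiencies}

Let $\mathcal C(I)$ consist of the siblings of the nodes on the path from $I$ to the root, including the sibling of $I$. These sets partition $[d]\setminus I$. Put $Z_I=(x,(u_J)_{J\in\mathcal C(I)})$ and
$$\delta_I=\ell-\iota(u_I\mid Z_I),\qquad\Delta_I=2\ell-\iota(u_{I'},u_{I''}\mid Z_I),$$
the second quantity being defined for internal nodes. We claim that, outside an event of probability $O(\eps)$,
\begin{equation}\label{delta}
\log\eps\le\delta_I\le\ell\quad\text{for every node }I,
\end{equation}
\begin{equation}\label{children}
\delta_{I'}+\delta_{I''}\ge\Delta_I-O(1)\quad\text{for every internal node }I,
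\end{equation}
and
\begin{equation}\label{total}
\log|\Theta|\le d\ell-\sum_{I\text{ internal}}(\Delta_I-\delta_I)+O(1).
\end{equation}

Since $u_I=\theta\cdot x-\sum_{J\in\mathcal C(I)}u_J$, there are at most $L$ possibilities for $u_I$ once $Z_I$ is known. Thus (a) gives (\ref{delta}). By (b) and the chain rule,
$$\iota(u_{I'}\mid Z_I,u_{I''})+\iota(u_{I''}\mid Z_I,u_{I'})\le\iota(u_{I'},u_{I''}\mid Z_I)+O(1),$$
which is (\ref{children}).

To obtain (\ref{total}), reveal $x$, then $u_{[d]}$, and then the pairs $(u_{I'},u_{I''})$, treating parents before their children. At the end $\theta$ is known, because no $x_i$ is zero. So the conditional informations of all the steps after $x$ add up to $\iota(\theta\mid x)=\log|\Theta|$. The step $u_{[d]}$ contributes $\ell-\delta_{[d]}\le\ell+O(1)$. When the node $I$ is treated, both $Z_I$ and $u_I$ have already been revealed. By (b), that step contributes at most
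$$\iota(u_{I'},u_{I''}\mid Z_I,u_I)+O(1)=\ell-(\Delta_I-\delta_I)+O(1).$$
Summing proves (\ref{total}).

\subsection{The gain at one node}

Fix an internal node $I$. Condition on the coordinates of $x$ outside $I$, on the two lines spanned by $x_{I'}$ and by $x_{I''}$, and on the values $u_J$ for $J\in\mathcal C(I)$. Choose vectors $\xi',\xi''$ spanning the two lines, and write $x_{I'}=\lambda'\xi'$ and $x_{I''}=\lambda''\xi''$. Under this conditioning $\theta,\lambda',\lambda''$ are independent, and $\lambda',\lambda''$ are uniform on sets of sizes $e^{w_{I'}}$ and $e^{w_{I''}}$. Apply Lemma \ref{projection} with
$$y=(\theta_{I'}\cdot\xi',\,\theta_{I''}\cdot\xi''),\qquad\phi=\lambda''/\lambda',\qquad\beta_0=N^{c_I}L^{-2},\qquad\omega_0=N^{-c_I}.$$
The pairs $(\lambda',\lambda'')$ with the observed ratio correspond to the dilates of $x_I$ in $A^I$, and $u_I=\lambda'(y_1+\phi y_2)$. Consequently
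\begin{equation}\label{dictionary}
\omega(\phi)=e^{-f_I},\qquad\alpha=e^{\delta_I}L^{-1},\qquad\beta=e^{\Delta_I}L^{-2}.
\end{equation}
For every $I$ we discard the event (\ref{bad}).

If $L>\eps^2p$, so that $\F=\F_p$ and $L\le(1-\tau)p$, we discard a little more. Let $M$ be the size of the support of $\omega$. For each slope $\phi$ in this support, $y_1+\phi y_2$ takes at most $L$ values on the support of $\mu$. By Lemma \ref{fourier}, the support of $\mu$ has at most $p^2/(\tau M)$ elements. By (a), with probability at least $1-2\eps$ we have $\beta\ge\eps\tau M/p^2$ and $\omega(\phi)\ge\eps/M$. Since $L>\eps^2p$, these inequalities give
\begin{equation}\label{dense}
\Delta_I\ge f_I-O(1).
\end{equation}

If $\eps$ is small enough, some outcome satisfies (\ref{wlarge}) and avoids all the exceptional events above. We fix such an outcome for the rest of the section.

\begin{lemma}\label{gain}
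Let $I$ be an internal node, and let $t\ge0$ satisfy
\begin{equation}\label{admissible}
t=O(K),\qquad t\le\delta_I+O(\log K),\qquad t+f_I\le\tfrac78\ell .
\end{equation}
Then
$$\Delta_I-\delta_I\ge t+f_I-O(\log K),$$
where the implied constant depends also on those in (\ref{admissible}).
\end{lemma}

\begin{proof}
We omit the subscript $I$. Note that $\log K\ge\log2$, so constants may be absorbed in $O(\log K)$.

Suppose first that $\alpha<1/(\eps p)$. By (\ref{delta}) and (\ref{dictionary}) this forces $L>\eps^2p$, so $L<p$ and (\ref{dense}) is available. It also gives $\delta\le\log(1/\eps)$, whence $t=O(\log K)$. The conclusion now follows from (\ref{dense}).

Suppose next that $\alpha\ge1/(\eps p)$. We have $\omega(\phi)\le\eps$ by (\ref{fbounds}) and (\ref{wlarge}), so the last inequality in (\ref{bad}) fails. Put $X=\Delta-cn=\log(\beta/\beta_0)$. Taking logarithms and using (\ref{fbounds}), we obtain
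\begin{equation}\label{raw}
\Delta-\delta\ge\min\{\ell,\delta+f\}-6\log(2+|X|)-O(\log K).
\end{equation}
Since $\delta\ge-O(1)$, $\ell\ge cn$ and $f=cn+O(K)$, it follows that $X\ge-O(K)-6\log(2+|X|)$, and hence $X\ge-O(K)$. We may assume that $\Delta-\delta\le t+f$, and then $X\le\delta+O(K)$. We can therefore replace $|X|$ by $|\delta|$ in (\ref{raw}).

It remains to examine the two terms of the minimum. By (\ref{delta}),
$$\ell-6\log(2+|\delta|)\ge\tfrac78\ell-O(1)\ge t+f-O(1).$$
Writing $\delta=t+s$, where $s\ge-O(\log K)$, we also have
$$\delta+f-6\log(2+|\delta|)\ge t+f+s-6\log(2+|s|)-6\log(2+t)\ge t+f-O(\log K).$$
This proves the lemma.
\end{proof}

\subsection{Adding up the gains}

The choice $t=0$ satisfies (\ref{admissible}) at every internal node. By (\ref{fbounds}), the nodes of the first kind therefore contribute at least $rn-O(\log K)$ to the sum in (\ref{total}), and those of the second kind at least $(m-1)w-O(\log K)$.

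For the nodes of the third kind we use larger values of $t$. Working downwards from $t_{[16m]}=0$, we assign to each internal node $I\subset[16m]$ a number $t_I\ge0$ satisfying (\ref{admissible}), in such a way that
\begin{equation}\label{recursion}
t_{I'}+t_{I''}=\begin{cases}t_I+w&\text{if $I$ is of the second kind},\\ 2t_I+f_I&\text{if }I\in\mathcal L_4\cup\mathcal L_3\cup\mathcal L_2.\end{cases}
\end{equation}
Suppose that $t_I$ has been chosen, and let $s$ be the right side of (\ref{recursion}). Lemma \ref{gain} and (\ref{children}) give
$$s\le2t_I+f_I\le\Delta_I+O(\log K)\le\delta_{I'}+\delta_{I''}+O(\log K).$$
Set $t_{I'}=\min\{s,\max\{\delta_{I'},0\}\}$ and $t_{I''}=s-t_{I'}$. By (\ref{delta}), both children satisfy the middle condition in (\ref{admissible}). They satisfy the first condition because the nodes $I$ in (\ref{recursion}) have $c_I=0$, so that $w\le f_I\le2K$.

For the last condition, (\ref{recursion}) shows that $t_I\le(m-1)n$ at the nodes of the second kind and on $\mathcal L_4$. Three further steps give $t_I\le8(m-1)n+14n$ everywhere. As $d\ge32$,
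$$t_I+f_I\le(8m+8)n\le\tfrac34dn\le\tfrac78(d-1)n\le\tfrac78\ell .$$
The construction has at most $d$ steps, so the implied constants stay bounded.

Put
$$T_k=\sum_{I\in\mathcal L_k}t_I\quad(1\le k\le4),\qquad S_k=\sum_{I\in\mathcal L_k}w_I\quad(0\le k\le4).$$
The sum of $f_I$ over $\mathcal L_k$ is $S_{k-1}-S_k$. Thus (\ref{recursion}) gives
$$T_4=(m-1)w,\qquad T_{k-1}=2T_k+S_{k-1}-S_k\quad(1\le k\le4),$$
where the case $k=1$ is taken as the definition of $T_0$. By Lemma \ref{gain}, the nodes of the third kind contribute to the sum in (\ref{total}) at least
$$\sum_{k=1}^4(T_k+S_{k-1}-S_k)-O(\log K)=T_0-T_4-O(\log K).$$
Adding the three kinds, we find that
\begin{equation}\label{sum}
\sum_{I\text{ internal}}(\Delta_I-\delta_I)\ge rn+T_0-O(\log K).
\end{equation}

Solving the recursion,
$$T_0=16(m-1)w+S_0+S_1+2S_2+4S_3-8S_4 .$$
Here $S_0=16mn$, and the monotonicity of $w_I$ gives
$$S_1\ge(8m-1)w+K-2,\qquad S_2\ge4mw,\qquad S_3\ge2S_4 .$$
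Hence $T_0\ge16mn+(32m-17)w+K-2$. Since $m\ge2$, we have $32m-17\ge16m+15\ge d$. The right side of (\ref{sum}) is therefore at least
$$dn+dw+K-O(\log K)\ge dn+dw-O(1).$$
Together with (\ref{total}) and (\ref{wlarge}), this yields $\log|\Theta|\le d(\ell-n-\log W)+O(1)$, and Theorem \ref{incidence} is proved.

\section{Proof of the volume estimates (Theorems \ref{main} and \ref{general})}

The next lemma is proved in Section \ref{becksection}. A point of the projective space $\mathbf P(\F^d)$ is a line through the origin in $\F^d$.

\begin{lemma}\label{beck}
For every $k\ge1$ and $\gamma>0$ there are $B,\eta>0$ with the following property. Let $d>k$, and let $V\subset\mathbf P(\F^d)$ be a set of at most $p$ points, no more than $\eta|V|$ of which lie in any hyperplane. Then, with probability at least $1-\gamma$, a sequence of $k$ independent uniform points of $V$ spans a $k$-dimensional subspace of $\F^d$ containing at most $B$ points of $V$.
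\end{lemma}

In this section $B$ and $\eta$ are the constants corresponding to $k=d-1$ and $\gamma=1/2$.

\subsection{Proof of Theorem \ref{general}}

Let $V$ consist of $M=\min\{D(E),p\}$ of the lines counted by $D(E)$, and choose a non-zero point of $E$ on each. We use induction on $d$.

Let $d=2$ and $S=\vol(E)$. Consider the lines $\{y:\det(x,y)=s\}$, where $x$ is a chosen point and $s\in S$. These $M|S|$ lines are distinct, and they have $M^2$ incidences with the chosen points. Since $M\le p$, Theorem \ref{ST} gives
$$M^2\le3(M^2|S|)^{2/3}+4M|S|,$$
so $|S|\gtrsim M$.

Let $d\ge3$. We may assume that $\eta M\ge1$, as otherwise the bound is trivial. Suppose that a hyperplane contains more than $\eta M$ points of $V$, and let $U$ be their span. Then $2\le\dim U<d$, and by induction $E\cap U$ determines $\gtrsim M$ volumes in $U$. Append to each tuple a fixed list of vectors of $E$ that form a basis of $\F^d/U$. This shows that $\vol(E)$ contains a non-zero dilate of that set of volumes.

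If there is no such hyperplane, Lemma \ref{beck} applies. By averaging, we can fix $d-2$ linearly independent chosen points, with span $H$, such that at least $M/2$ points $v\in V$ make $H+v$ a hyperplane containing at most $B$ points of $V$. The image of $E$ in the plane $\F^d/H$ spans that plane and meets at least $M/(2B)$ lines through the origin. A non-zero dilate of its volume set lies in $\vol(E)$, and the case $d=2$ finishes the proof.

\subsection{Counting the normal vectors}

Let $A\subset\F^*$ have $N\ge N_0$ elements, where $N_0=N_0(d)$ is large. Write $D=D(A^d)=N^d/W$, and let $V$ be the set of these $D$ lines.

A hyperplane contains at most $D/N$ points of $V$. Indeed, choose a coordinate that occurs in its equation, and group the points of $V$ according to the line spanned by the other $d-1$ coordinates. Each group has at least $N$ members, and the hyperplane contains at most one of them.

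Let $\Theta$ be the set of wedge products $x^2\wedge\dots\wedge x^d$ with $x^j\in A^d$, regarded as vectors in $\F^d$ through the identity $x\cdot(x^2\wedge\dots\wedge x^d)=\det(x,x^2,\dots,x^d)$. Then
\begin{equation}\label{values}
\{\theta\cdot x:\theta\in\Theta\}\subset\vol(A^d)\quad\text{for every }x\in A^d .
\end{equation}
We claim that, if $D\le p$ or $\F=\F_p$, then
\begin{equation}\label{normals}
|\Theta|\gtrsim\min\{D,p\}^{d-1}.
\end{equation}

If $D\le p$, Lemma \ref{beck} shows that $V$ spans at least $\frac12(D/B)^{d-1}$ hyperplanes. Distinct hyperplanes give distinct elements of $\Theta$.

If $\F=\F_p$ and $D>p$, take a uniformly random $p$-element subset of $V$. A given hyperplane contains more than $\eta p$ of its points with probability at most $2^pN^{-\eta p}$. There are at most $p^d\le2^{pd}$ hyperplanes. Provided that $N_0^\eta>2^{d+1}$, some subset satisfies the hypothesis of Lemma \ref{beck}, and (\ref{normals}) follows as before.

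\subsection{Proof of Theorem \ref{main}}

For part (i), the bound is trivial if $\min\{|A|^d,p\}=O(1)$. Otherwise, by passing to a subset, it suffices to prove $|\vol(A^d)|\gtrsim N^d$ when $0\notin A$, $N=|A|\ge N_0$ and $N^d\le p$.

If $W<C_0$, this follows from Theorem \ref{general}. If $|\vol(A^d)|>c_0p$, there is nothing to prove. In the remaining case put $L=\max\{|\vol(A^d)|,N^{d-1}\}$. Then $L\le c_0p$, since $N^{d-1}\le p/N_0$. By (\ref{values}), (\ref{normals}) and Theorem \ref{incidence},
$$\left(\frac{N^d}{W}\right)^{d-1}\lesssim|\Theta|\lesssim\left(\frac L{NW}\right)^d .$$
Thus $L\gtrsim N^dW^{1/d}\ge N^d$. When $N_0$ is large this rules out $L=N^{d-1}$, and part (i) follows.

For part (ii), we may take $\tau\le1/2$. Consider first a set $A\subset\F_p^*$ of size $N\ge N_0$ such that
\begin{equation}\label{hypo}
N^{d-1}\le p/2,\qquad N^d\ge p,\qquad|\vol(A^d)|\le(1-\tau)p .
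\end{equation}
We claim that $|\Theta|\lesssim(p/(NW))^d$. If $W\ge C_0$, this is Theorem \ref{incidence} with $L=(1-\tau)p$. If $W<C_0$, it follows from Lemma \ref{fourier}, which gives $|\Theta|\le p^d/(\tau D)$. On the other hand $\min\{D,p\}\ge p/W$, so (\ref{normals}) yields
$$\left(\frac pW\right)^{d-1}\lesssim\left(\frac p{NW}\right)^d .$$
Hence (\ref{hypo}) implies $N^d\le C_1p$, for some constant $C_1=C_1(d,\tau)\ge1$.

Now let $|A|\ge Cp^{1/d}$ with $C$ large. Since $|A|\le p$, the prime $p$ is large too. Choose a subset of $A\setminus\{0\}$ of size $N=\lfloor(C_1p)^{1/d}\rfloor+1$. It has $N\ge N_0$ and $N^d>C_1p$, and it satisfies the first two conditions in (\ref{hypo}). It must therefore violate the third, which proves part (ii).

\section{Proof of the projection estimates (Lemmas \ref{projection} and \ref{fourier})}\label{keysection}

\subsection{A weighted incidence bound}

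Let $f$ and $g$ be non-negative, finitely supported functions on the points and on the lines of $\F^2$ respectively. Then
\begin{equation}\label{weighted}
\begin{split}
\sum_{y\in l}f(y)g(l)\le{}&3\big(\|f\|_1\|g\|_1\big)^{2/3}\big(\|f\|_\infty\|g\|_\infty\big)^{1/3}\\
&+\|f\|_1\|g\|_\infty+\|f\|_\infty\|g\|_1+\frac2p\|f\|_1\|g\|_1 .
\end{split}
\end{equation}
To see this, apply Theorem \ref{ST} to the sets $\{f>s\}$ and $\{g>t\}$, and integrate over $0<s<\|f\|_\infty$ and $0<t<\|g\|_\infty$. For the first term use H\"older's inequality in the form
$$\int_0^{\|f\|_\infty}|\{f>s\}|^{2/3}\,ds\le\|f\|_1^{2/3}\|f\|_\infty^{1/3}.$$

\subsection{Proof of Lemma \ref{projection}}

For $i,j\in\mathbb Z$, put $\beta_i=e^i\beta_0$, $\omega_j=e^j\omega_0$ and
$$Y_i=\{y:\beta_{i-1}<\mu(y)\le\beta_i\},\qquad\Phi_j=\{\phi:\omega_{j-1}<\omega(\phi)\le\omega_j\},$$
$$\eps_{ij}=\frac{\eps}{(1+|i|)^2(1+|j|)^2}.$$
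On $Y_i\times\Phi_j$ we have $Q\ge(1+|i|)(1+|j|)$, so $\eps^3Q^{-6}\le\eps_{ij}^3$. If (\ref{bad}) holds at a point of this set, then $\omega_j\le e\eps$ and
$$\alpha\ge\alpha_{ij}:=\max\left\{\frac{\beta_i}{e\,\eps_{ij}^3},\ \frac1e\left(\frac{\beta_i\omega_j}{\eps_{ij}^3}\right)^{1/2},\ \frac1{\eps p}\right\}.$$

Let $f$ be the restriction of $\mu$ to $Y_i$. For a line $l$ with equation $z_1+\phi z_2=s$, put $g(l)=\omega(\phi)$ if $\phi\in\Phi_j$ and $\mu(l)\ge\alpha_{ij}$. Put $g(l)=0$ for all other lines. Parallel lines are disjoint, so $\|g\|_1\le\omega(\Phi_j)/\alpha_{ij}$. By (\ref{weighted}), the probability that $(y,\phi)\in Y_i\times\Phi_j$ and (\ref{bad}) holds is
\begin{align*}
&\lesssim\left(\frac{\beta_i\omega_j}{\alpha_{ij}^2}\right)^{1/3}+\mu(Y_i)\omega_j+\frac{\beta_i}{\alpha_{ij}}+\frac{\mu(Y_i)\omega(\Phi_j)}{\alpha_{ij}\,p}\\
&\lesssim\eps_{ij}+\mu(Y_i)\omega_j+\eps\,\mu(Y_i)\omega(\Phi_j).
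\end{align*}
Sum over all $i$, and over those $j$ with $\omega_j\le e\eps$. The $\omega_j$ form a geometric progression, so each of the three terms contributes $O(\eps)$. This proves the lemma.

\subsection{Proof of Lemma \ref{fourier}}

Let $\chi$ be a non-trivial additive character of $\F_p$, and put $\widehat Y(\xi)=\sum_{y\in Y}\chi(\xi\cdot y)$. Let $y\mapsto\xi\cdot y$ be one of the given forms, and let $\nu(t)=|\{y\in Y:\xi\cdot y=t\}|$. By orthogonality and the Cauchy--Schwarz inequality,
$$\sum_{s\ne0}|\widehat Y(s\xi)|^2=p\sum_t\nu(t)^2-|Y|^2\ge\frac{|Y|^2}{1-\tau}-|Y|^2\ge\tau|Y|^2 .$$
The $M$ punctured lines $\{s\xi:s\ne0\}$ are disjoint. Plancherel's identity therefore gives $M\tau|Y|^2\le p^k|Y|$.

\section{Proof of Lemma \ref{beck}}\label{becksection}

Write $M=|V|$. The case $k=1$ is trivial. Let $k\ge2$, and let $B_1,\eta_1$ be the constants for $k-1$ and $\gamma/4$. We shall choose $\eta\le\eta_1$. Note that the hypothesis forces $\eta M\ge1$.

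Let $v_1,\dots,v_k$ be the random points, and let $H$ be the span of the first $k-2$ of them. Call $v\in V$ {\it light} if $H+v$ has dimension $k-1$ and contains at most $B_1$ points of $V$. By induction, $v_{k-1}$ and $v_k$ are both light with probability at least $1-\gamma/2$.

Fix $v_1,\dots,v_{k-2}$ for which a light point exists. Then $\dim H=k-2$, and $H$ contains at most $B_1$ points of $V$. Let $P$ be the image in $\mathbf P(\F^d/H)$ of the points of $V$ outside $H$. A line in this projective space corresponds to a proper subspace of $\F^d$, so it contains at most $\eta M$ points of $P$.

Let $s\ge6$ and $B_2\ge B_1$ be parameters. Call an ordered pair $(y,y')$ of images of light points {\it bad} in the following three cases.
\begin{enumerate}
\item $y=y'$. There are at most $M\le\eta M^2$ such pairs.
\item The line through $y$ and $y'$ contains at least $s$ points of $P$. Since $|P|\le M\le p$, Theorem \ref{ST} shows that the number $R$ of lines with at least $\sigma\ge6$ points of $P$ satisfies $\sigma R\le3(MR)^{2/3}+M+3R$. Hence $R\lesssim M^2\sigma^{-3}+M\sigma^{-1}$. Multiplying by $4\sigma^2$ and summing over $\sigma=s,2s,4s,\dots$ up to $\eta M$, we find $\lesssim M^2(s^{-1}+\eta)$ such pairs.
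\item The line through $y$ and $y'$ contains fewer than $s$ points of $P$, and one of them, $z$, has more than $B_2$ preimages in $V$. There are at most $M/B_2$ choices for $z$ and at most $M$ for $y$. As $z\ne y$, these determine the line, leaving fewer than $s$ choices for $y'$. This gives at most $sM^2/B_2$ pairs.
\end{enumerate}

Each pair $(y,y')$ comes from at most $B_1^2$ pairs of light points. So the probability that $v_{k-1}$ and $v_k$ are light and give a bad pair is
$$\lesssim B_1^2\left(\frac1s+\eta+\frac s{B_2}\right),$$
with an absolute constant. This is at most $\gamma/2$ if we take $s$ large, then $B_2$ large and $\eta$ small. If $v_{k-1}$ and $v_k$ are light and their pair is not bad, then $v_1,\dots,v_k$ span a $k$-dimensional subspace containing at most $B=B_1+sB_2$ points of $V$. This completes the induction.

\end{document}
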